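\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ca}{\mathbf{C}}
\newcommand{\Ta}{\mathbf{T}}
\newcommand{\Go}{\mathbf{G}}
\newcommand{\Lu}{\textup{\textbf{\L}}}
\newcommand{\Pd}{\mathbf{\Pi}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Pat}{\mathfrak{P}}
\newcommand{\Df}{\mathrm{Def}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\cb}{\blacksquare}
\newcommand{\cd}{\blacklozenge}

\title{Frame definability in infinitely-valued modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

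\begin{document}
\maketitle

\begin{abstract}
We compare the classes of crisp frames definable in the modal logics of continuous t-norms. We prove that (1) the finite ordinal sums of the \L ukasiewicz, G\"odel and product t-norms have exactly seven different frame-defining powers, or exactly eight if only single formulas are allowed, and (2) arbitrary continuous t-norms have continuum many, none of which is the greatest. Two numerical invariants decide whether all the classes definable over a finite sum are definable over a given continuous t-norm. In particular, the \L ukasiewicz t-norm is the only one that defines just the classical classes, and the G\"odel and product modal logics are incomparable. The projection $\Delta$ adds definable classes to the \L ukasiewicz and product logics, but none to G\"odel logic.

\medskip\noindent\emph{Keywords:} many-valued logics, modal logics, frame definability, continuous t-norms

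\noindent\emph{MSC:} 03B45, 03B50, 03B52
\end{abstract}

\section{Introduction}

Validity in a frame quantifies over all valuations, so a classical modal formula expresses a monadic second-order property of the accessibility relation. The Goldblatt--Thomason theorem~\cite{GT} identifies the elementary classes that sets of such formulas define. They are the ones that reflect ultrafilter extensions and are closed under generated subframes, disjoint unions and bounded morphic images.

In many-valued modal logic~\cite{Fit,BEGR} the quantifier ranges over functions into an algebra of truth values, and one may ask whether this allows us to say more about frames. With finitely many values it does not. This goes back to Thomason~\cite{Tho}. Teheux~\cite{Teh} proved a Goldblatt--Thomason theorem for the finite \L ukasiewicz chains. Badia, Caicedo and Noguera~\cite{BCN}, whose work is our starting point, showed that every class definable over a finite lattice algebra is classically definable, and that the converse holds if the algebra interprets a Boolean algebra.

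The principal fuzzy modal logics, however, take values in $[0,1]$ and are based on continuous t-norms~\cite{Haj,CR,HT,VEG}. Here the reduction to two values can fail. Caicedo and Rodr\'iguez~\cite{CR} used $\Box\neg\neg p\to\neg\neg\Box p$ to refute the finite model property for G\"odel modal logic. Over the G\"odel and product t-norms this formula defines the frames in which each world has finitely many successors. That class is not classically definable, because $\mathsf K$ is the logic of the finite frames. So the question is how much is gained, and how the gain depends on the t-norm.

We answer this question for all finite ordinal sums of the \L ukasiewicz, G\"odel and product algebras $\Lu$, $\Go$, $\Pd$. These sums have infinitely many different propositional logics~\cite{EGM}. Nevertheless, each of them defines the same classes of frames as exactly one of the following seven algebras:
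\begin{equation}\label{diagram}
\begin{array}{ccccccc}
\Pd&\longrightarrow&\Go\oplus\Pd&\longrightarrow&\Lu\oplus\Pd&\longrightarrow&\Pd\oplus\Pd\\[2pt]
\uparrow&&\uparrow&&\uparrow\\[2pt]
\Lu&\longrightarrow&\Go&\longrightarrow&\Lu\oplus\Lu
\end{array}
\end{equation}
The arrows are proper inclusions, and they generate all the inclusions that hold. Classical modal logic coincides with $\Lu$. Our criterion for inclusion allows the second algebra to be an arbitrary continuous t-norm, and it has a version for single formulas. We also show that no countable list covers all continuous t-norms.

The classification rests on one phenomenon. In refuting a formula, truth values below the last summand can be compared exactly, whereas nonzero values in a last \L ukasiewicz or product summand can be compared only up to a margin of error. The inclusions come from translations that treat these two parts separately. For the separations we let the inexact part of a valuation drift along long chains, and we limit the exact part by an argument with an idempotent ultrafilter.

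Some of our devices have precedents. Imposing side conditions up to the modal rank is taken from~\cite{BCN}, and using a variable as falsum is familiar from Friedman's translation~\cite{Fri}. Approximating $\Lu$ by finite chains is standard (cf.~\cite[\S5.4]{Haj}). The levels in \S\ref{sep} are related to Walsberg's trace definability~\cite{Wal}, and \S\ref{many} uses diagrams in the manner of Jankov and Fine~\cite{Fine}. For a recent study of a different parameter of frame definability, the number of variables, see~\cite{Zeng}.

We fix notation in \S\ref{pre} and develop the translations in \S\ref{trans}. The classification and its consequences are in \S\ref{main}. In \S\ref{many} we consider t-norms with infinitely many components, and \S\ref{con} lists some remaining questions.

\section{Preliminaries}\label{pre}

A \emph{standard algebra} is an algebra $\A=\langle[0,1],\wedge,\vee,*,\to,0,1\rangle$, where $*$ is a continuous t-norm and $x\to y=\max\{z\mid x*z\le y\}$. We recall the Mostert--Shields theorem (\cite{MS}, \cite[\S2.1]{Haj}). The idempotents of $*$ form a closed set. The maximal open intervals of its complement are the \emph{components} of $\A$. Each component $(e,e')$ has a \emph{generator}, which is a decreasing bijection $g$ from $[e,e']$ onto $[0,1]$ (an \emph{$\Lu$-component}) or onto $[0,\infty]$ (a \emph{$\Pd$-component}). For $x,y\in[e,e']$ it satisfies
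\begin{equation}\label{gen}
g(x*y)=\min\{g(e),\,g(x)+g(y)\},\qquad g(x\to y)=g(y)-g(x)\quad\text{if }y<x.
\end{equation}
If $x,y$ do not lie in the closure of one component, then $x*y=x\wedge y$, and $x\to y=y$ when $y<x$. Thus $x$ and $y$ lie in the same component iff $x*y<x\wedge y$.

Write $y\ll x$ if $y<x$ and $x\to y=y$. This holds if $y<e\le x$ for some idempotent $e$, and also if $y<x$ and $y$ is the lower end of a $\Pd$-component. Conversely, if $y\ll x$ and $x$ lies in a component $(e,e')$, then either $y<e$, or $y=e$ and $g(e)=\infty$.

The algebras $\Lu$ and $\Pd$ have $(0,1)$ as their only component, and $\Go$ has no components. The ordinal sum $\Ca\oplus\Ta$ has an idempotent $e$ with a copy of $\Ca$ on $[0,e]$ and a copy of $\Ta$ on $[e,1]$. We allow $\Ca$ to be the trivial algebra, in which case $e=0$. The finite sums of $\Lu,\Go,\Pd$ are the standard algebras with finitely many components. A component $(e,e')$ is \emph{final} if $e'=1$.

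\begin{Def}
For a standard algebra $\A$, let $s(\A)$ and $t(\A)$ be given by the first clause that applies:
\[
s(\A)=\begin{cases}
3&\A\text{ has a non-final $\Pd$-component},\\
2&\A\text{ has a non-final component},\\
1&\A\text{ has an idempotent in }(0,1),\\
0&\text{otherwise},
\end{cases}
\qquad
t(\A)=\begin{cases}
2&\A\text{ has a $\Pd$-component},\\
1&\A\text{ has a component},\\
0&\text{otherwise}.
\end{cases}
\]
\end{Def}

Exactly eight pairs occur, and each of the first five determines the algebra up to isomorphism:
\[
\begin{array}{c|cccccccc}
\A&\Lu&\Pd&\Go&\Go\oplus\Lu&\Go\oplus\Pd&\Lu\oplus\Lu&\Lu\oplus\Pd&\Pd\oplus\Pd\\\hline
(s,t)&(0,1)&(0,2)&(1,0)&(1,1)&(1,2)&(2,1)&(2,2)&(3,2)
\end{array}
\]

\emph{Formulas} are built from countably many variables with $\wedge,\vee,*,\to,0,1,\Box,\Diamond$, and $\neg\varphi$ is $\varphi\to0$. Frames $\F=\langle W,R\rangle$ are crisp, that is, $R\subseteq W^2$. An \emph{$\A$-valuation} $V$ gives each variable a value in $\A$ at each world. The connectives are computed in $\A$, and
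\[
\val{\Box\varphi}^V_w=\inf\{\val{\varphi}^V_v\mid Rwv\},\qquad
\val{\Diamond\varphi}^V_w=\sup\{\val{\varphi}^V_v\mid Rwv\}.
\]
Let $N_n(w)$ be the set of worlds reachable from $w$ in at most $n$ steps. The value of $\varphi$ at $w$ depends only on $N_n(w)$, where $n=\rank(\varphi)$ is the modal depth of $\varphi$.

We call $\varphi$ \emph{$\A$-refutable at $w$} if $\val{\varphi}^V_w<1$ for some $V$. A set of formulas \emph{$\A$-defines} the class of frames in which none of its members is $\A$-refutable at any world. Let $\Df(\A)$ be the collection of classes $\A$-defined by sets of formulas, and $\Df_1(\A)$ the collection of those $\A$-defined by single formulas. The classical collections are $\Df(\two)$ and $\Df_1(\two)$.

\section{Translating between many-valued formulas and two-valued conditions}\label{trans}

We shall use auxiliary two-valued letters $\kappa$, called \emph{colours}. A \emph{colouring} $\gamma$ of a frame interprets them as sets of worlds. The symbols $\top,\bot,\sqcap,\sqcup,\cb,\cd$ denote the classical constants, conjunction, disjunction, box and diamond.

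\begin{Def}
A \emph{literal} is an expression $\alpha\le\beta$ or $\alpha>\beta$, where $\alpha,\beta$ are formulas. A \emph{test} is built from literals, colours and negated colours with $\top,\bot,\sqcap,\sqcup,\cb,\cd$. Given a valuation and a colouring, a test \emph{holds} at a world in the evident classical sense. For $q<1$, it \emph{$q$-holds} if it holds under the following stronger reading of the literals:
\[
\alpha\le\beta\ \text{ means }\ \val\alpha\le\val\beta\ll q,\qquad\qquad
\alpha>\beta\ \text{ means }\ \val{\alpha\to\beta}\le q.
\]
\end{Def}

A test that $q$-holds also $q'$-holds for $q\le q'<1$. Moreover:
\begin{equation}\label{idem}
\text{if $q$ is idempotent, every true literal with $\val\beta<q$ also $q$-holds.}
\end{equation}
Indeed, $y<q$ gives $y\ll q$. If also $y<x$, then $x*q=x\wedge q>y$, so $x\to y<q$.

We abbreviate $(\alpha\le\beta)\sqcap(\beta\le\alpha)$ by $\alpha=\beta$. We write $\alpha\sim\beta$ for the literal $\alpha\wedge\beta>\alpha*\beta$, which says that the two values lie in the same component. A test $\theta$ can be required throughout $N_n(w)$ by means of $\theta\sqcap\cb\theta\sqcap\dots\sqcap\cb^n\theta$. In particular, we can make a variable $c$ \emph{constant} on $N_n(w)$ by requiring $\cb\bot\sqcup((\Box c=c)\sqcap(\Diamond c=c))$ there.

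\begin{Lem}[Test Lemma]\label{test}
For each test $\theta$ there is a formula $\theta^\sharp$ with the following properties, over every standard algebra and at every world $w$ of every frame.
\begin{enumerate}
\item If $\theta^\sharp$ is refutable at $w$, then $\theta$ holds at $w$ for some valuation and colouring.
\item If $\theta$ $q$-holds at $w$ for some valuation, colouring and $q<1$, then $\theta^\sharp$ is refutable at $w$.
\end{enumerate}
\end{Lem}

\begin{proof}
First replace each colour $\kappa$ by $x_\kappa>y_\kappa$ and its negation by $y_\kappa>x_\kappa$, using new variables. If the new test holds, the old one holds with $\kappa$ interpreted as $x_\kappa>y_\kappa$. If the old test $q$-holds, so does the new one, with suitable values of $x_\kappa,y_\kappa$ in $\{0,1\}$. So we may assume that $\theta$ has no colours.

Let $z$ be a new variable. Obtain $\theta'$ by changing $\top,\bot,\sqcap,\sqcup,\cb,\cd$ into $1,0,\wedge,\vee,\Box,\Diamond$ and replacing
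\[
\alpha>\beta\ \text{ by }\ (\alpha\to\beta)\to z,\qquad
\alpha\le\beta\ \text{ by }\ (\alpha\to\beta')\wedge((z\to\beta')\to\beta'),
\]
where $\beta'=\beta\wedge z$. Let $n$ be the nesting depth of $\cb,\cd$ in $\theta$, and put
\[
\theta^\sharp=\theta'\to\bigvee_{i\le n}\Diamond^i z.
\]

We claim that the translation of a false literal has value at most that of $z$. This is clear for $\alpha>\beta$. For $\alpha\le\beta$ we must show that $(x\to y)\wedge((z\to y)\to y)\le z$ whenever $y<x$ and $y\le z$. If $z=y$, the second conjunct equals $z$. Otherwise we may assume $y<z<x\to y$. Then $x,y$ lie in the closure of a component that contains $z$, and $g(y)<\infty$. By \eqref{gen}, the second conjunct again equals $z$.

It follows by induction that, if $\theta$ fails at $w$, then $\val{\theta'}_w$ is at most the supremum of $z$ over $N_n(w)$. Hence $\val{\theta^\sharp}_w=1$, which proves (1). For (2), give $z$ the value $q$ everywhere. The translation of each literal that $q$-holds then has value $1$. So $\val{\theta'}_w=1$ and $\val{\theta^\sharp}_w=q$.
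\end{proof}

A \emph{property} is a class $\mathcal X$ of triples $\langle\F,\gamma,w\rangle$. It is \emph{$\B$-testable} if some test $\theta$ is both
\begin{itemize}
\item \emph{sound:} if $\theta$ holds at $w$ under $\gamma$ and some $\B$-valuation, then $\langle\F,\gamma,w\rangle\in\mathcal X$; and
\item \emph{complete:} if $\langle\F,\gamma,w\rangle\in\mathcal X$, then $\theta$ $q$-holds at $w$ under $\gamma$, for some $\B$-valuation and $q<1$.
\end{itemize}
In that case $\theta^\sharp$ is $\B$-refutable at $w$ iff $\langle\F,\gamma,w\rangle\in\mathcal X$ for some $\gamma$. Testable properties are closed under finite intersections, since we can use disjoint variables and the larger $q$. A classical modal formula in the colours is equivalent to a test without literals, so it expresses a property testable over every $\B$.

We next describe what can be tested exactly. Consider the relational structures
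\[
S_1=\langle[0,1],\le,0,1\rangle,\quad
S_2=\langle[0,1],\le,0,1,\mathrm{Add}\rangle,\quad
S_3=\langle[0,\infty],\le,0,1,\infty,\mathrm{Add}\rangle.
\]
Here the constants are treated as unary predicates, and $\mathrm{Add}(x,y,z)$ means $x+y=z<\infty$. A \emph{label} is a symbol interpreted as a function $W\to S_k$. An \emph{$S_k$-condition} is built like a test, with two kinds of atoms in place of literals:
\begin{itemize}
\item quantifier-free statements about the values of the labels at the current world;
\item $y=\inf x$ and $y=\sup x$, which hold at $w$ if $w$ has a successor and $y(w)$ is the infimum, respectively supremum, of $x$ over the successors of $w$.
\end{itemize}
An \emph{$S_k$-property} says that a fixed $S_k$-condition holds at $w$ for some interpretation of the labels.

\begin{Lem}\label{exact}
If $1\le k\le s(\B)$, then every $S_k$-property is $\B$-testable.
\end{Lem}

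\begin{proof}
Let $n$ exceed the depth of the given condition. We use one variable for each label and two further variables $c,d$. The test requires, throughout $N_n(w)$, that $c,d$ are constant and satisfy the constraint below, and that all label variables lie in $D$. For $k\ge2$ the constraint puts $c$ in a component $(e,e')$, with generator $g$.
\[
\begin{array}{c|l|l|l}
k&\text{constraint}&D&h\colon D\to S_k\\\hline
1&c>d&[d,c]&\text{a decreasing bijection}\\
2&c>c*c,\ \ d=c*c&[d,c]&(g(x)-g(c))/(g(d)-g(c))\\
3&c>c*c,\ \ c>d,\ \ c\to d\le d&\{d\}\cup(e,c]&g(x)/g(c)-1,\text{ with }h(d)=\infty
\end{array}
\]
Membership in $(e,c]$ is expressed by $(x\le c)\sqcap(x\sim c)$.

In each case $h$ is an order-reversing injection. If $Y\subseteq D$ is non-empty and $\inf Y\in D$, then $h(\inf Y)=\sup h[Y]$, and dually. This follows from continuity, except when $k=3$ and $\inf Y=d\notin Y$. In that case $d=e$, and $d\ll c$ gives $g(e)=\infty$, as required.

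The relations of $S_k$ pull back along $h$ to tests:
\begin{itemize}
\item $h(x)\le h(y)$ iff $y\le x$;
\item $h(x)=0$ iff $x=c$, and $h(x)$ is the top of $S_k$ iff $x=d$;
\item for $k=3$, $h(x)=1$ iff $x=c*c$;
\item $\mathrm{Add}(h(x),h(y),h(z))$ iff $z\le y$ and $x=c*(y\to z)$, together with $z>d$ if $k=3$.
\end{itemize}
No truncation in \eqref{gen} affects the last clause, because $g(c)+g(z)-g(y)\le g(z)$. None affects the preceding clause, because $e\notin D$ when $k=3$ and $g(e)<\infty$. The negation of a literal is a literal, so all quantifier-free statements translate into tests. Translate $y=\inf x$ as $\cd\top\sqcap(y=\Diamond x)$ and $y=\sup x$ as $\cd\top\sqcap(y=\Box x)$, and add the translated condition to our test. Applying $h$ shows that the test is sound.

For completeness we choose $c,d$ and an idempotent $q$ with $c<q<1$ so that $h$ is onto. For $k=1$, take an idempotent $q\in(0,1)$ and $0=d<c<q$. For $k=2$, take $c$ in a non-final component, $d=c*c$ and $q=e'$. For $k=3$, take $c$ in a non-final $\Pd$-component, $d=e$ and $q=e'$. Pull the labels back along $h$. The test holds, and the right side of each literal needed to verify it has value at most $c$. By \eqref{idem}, it $q$-holds.
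\end{proof}

For the other direction, fix a formula $\varphi$ of rank $n$, and a colour $\kappa_\alpha$ for each subformula $\alpha$. A $\Ca$-valuation $U$ \emph{induces} the colouring $\gamma_U$ in which $\kappa_\alpha$ is true exactly where $\val\alpha^U$ is the top of $\Ca$. Let $\Low_\Ca(\varphi)$ be the property that $\gamma$ agrees with some $\gamma_U$ on these colours throughout $N_n(w)$.

\begin{Lem}\label{code}
If a standard algebra $\Ca$ has finitely many components, then $\Low_\Ca(\varphi)$ is an $S_{t(\Ca)+1}$-property.
\end{Lem}

\begin{proof}
Choose idempotents $0=e_0<\dots<e_m=1$ such that each $[e_{i-1},e_i]$ is the closure of a component or consists of idempotents. Let $g_i$ be the generator in the first case, and any decreasing bijection onto $[0,1]$ in the second. Code $x$ by the tuple
\[
\bigl(g_i((x\vee e_{i-1})\wedge e_i)\bigr)_{1\le i\le m}.
\]
The coding is injective, and each coordinate exchanges non-empty infima and suprema. The codes are the tuples in $\prod_i[0,g_i(e_{i-1})]$ in which all entries after a nonzero entry are maximal. By \eqref{gen}, the set of codes and the graphs of the operations are existentially definable in $S_{t(\Ca)+1}$. Addition is needed only for components, and values above $1$ only for $\Pd$-components.

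Use $m$ labels for each subformula, and further labels for the existential witnesses. Require throughout $N_{2n}(w)$ that these tuples are codes and obey the recursive clauses for truth values. The modal clauses are expressed with the atoms for $\inf$ and $\sup$, with a separate clause for worlds satisfying $\cb\bot$. On $N_n(w)$ the labels then code the true values of the subformulas. Finally, require there that $\kappa_\alpha$ holds iff the code of $\alpha$ is $(0,\dots,0)$.
\end{proof}

A final component has to be split off before this lemma is applied. We now allow colours to occur in formulas as atoms with values $0$ and $1$. For such a formula $\chi$, let $\Rf_\Ta(\chi)$ be the property that $\chi$ is $\Ta$-refutable at $w$ under the given colouring. For subformulas of $\varphi$ put
\[
p^+=\kappa_p\wedge p,\qquad(\alpha\to\beta)^+=\kappa_{\alpha\to\beta}\wedge(\alpha^+\to\beta^+),
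\]
and let $(\cdot)^+$ commute with the constants, the other connectives and the modalities.

\begin{Lem}[Splitting Lemma]\label{split}
Let $\A=\Ca\oplus\Ta$, with $\Ca$ on $[0,e]$ and $\Ta$ on $[e,1]$. Given a $\Ca$-valuation $U$ and a $\Ta$-valuation $U'$, let $V$ agree with $U'$ where $U$ has value $e$, and with $U$ elsewhere. Every $\A$-valuation arises in this way, and for each subformula $\alpha$ of $\varphi$,
\[
\val\alpha^V\wedge e=\val\alpha^U,\qquad\val\alpha^V\vee e=\val{\alpha^+}^{U',\gamma_U}.
\]
Hence $\varphi$ is $\A$-refutable at $w$ iff $\langle\F,\gamma,w\rangle\in\Low_\Ca(\varphi)\cap\Rf_\Ta(\varphi^+)$ for some $\gamma$.
\end{Lem}

\begin{proof}
A given $V$ arises from $U=V\wedge e$ and $U'=V\vee e$. The map $x\mapsto x\wedge e$ is a homomorphism onto $\Ca$ that preserves infima and suprema, which gives the first equation. The map $x\mapsto x\vee e$ onto $\Ta$ preserves infima, suprema and all operations except $\to$. If $x\wedge e\le y\wedge e$, then $(x\to y)\vee e=(x\vee e)\to(y\vee e)$. Otherwise $(x\to y)\vee e=e$, the bottom of $\Ta$. The second equation follows by induction.
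\end{proof}

\begin{Lem}\label{final}
The property $\Rf_\Lu(\chi)$ is $\B$-testable if $t(\B)\ge1$, and $\Rf_\Pd(\chi)$ is $\B$-testable if $t(\B)=2$.
\end{Lem}

\begin{proof}
Let $n=\rank(\chi)$. A new variable $u$ will play the role of $0$. For each colour take a new variable $x_\kappa$ and put $\kappa^u=(x_\kappa\to u)\to(x_\kappa\vee u)$. For the other subformulas, define $\alpha^u$ by joining with $u$ at every step. Thus $p^u=p\vee u$, $0^u=0\vee u$, $(\alpha*\beta)^u=(\alpha^u*\beta^u)\vee u$, $(\Diamond\alpha)^u=\Diamond\alpha^u\vee u$, and so on. Both of our tests require, for each colour and throughout $N_n(w)$,
\begin{equation}\label{link}
\bigl(\kappa\sqcap(x_\kappa*x_\kappa>u)\bigr)\ \sqcup\ \bigl(\neg\kappa\sqcap((u>x_\kappa)\sqcup(x_\kappa\le u))\bigr).
\end{equation}
This makes $\kappa^u$ equal to $1$ where $\kappa$ is true, and equal to $u$ where it is false. In the completeness arguments $x_\kappa$ is the characteristic function of $\kappa$. Then \eqref{link} $q$-holds for large $q$, provided that $u<1$ is constant and either $u>0$ or $u\ll q$.

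For a component $(e,e')$ and $x\ge e$, write $\bar g(x)=g(x\wedge e')$. This function is continuous and antitone, and for $x,y>e$,
\begin{equation}\label{gbar}
\bar g(x*y)=\min\{g(e),\bar g(x)+\bar g(y)\},\qquad\bar g(x\to y)=\max\{0,\bar g(y)-\bar g(x)\}.
\end{equation}

\emph{The \L ukasiewicz case.} Let $L$ be the length of $\chi$, and put $m=\bigwedge_{i\le n}\Box^iu$ and $M=\bigvee_{i\le n}\Diamond^iu$. Besides \eqref{link}, the test requires at $w$ that
\[
m\sim M,\qquad\chi^u\sim u,\qquad(M\to m)^L>\chi^u,
\]
where the power is taken with respect to $*$.

Suppose that the test holds, and identify $m,M$ with their values at $w$. On $N_n(w)$ the variable $u$ stays in the subinterval $[m,M]$ of a component. Put $r=g(m)$ and $\delta=g(m)-g(M)$. Represent $\Lu$ on $[0,r]$ through $x\mapsto r(1-x)$, and give each variable $p$ the value $\bar g(p\vee u)$ in this representation. By \eqref{gbar}, the numbers $\bar g(\val{\alpha^u}_v)$ obey the same recursion as the $\Lu$-values of $\alpha$, except that truncation at $r$ is replaced by truncation at $\bar g(\val u_v)\in[r-\delta,r]$. By induction, the two results for $\chi$ at $w$ differ by at most $L\delta$. The last two requirements give $\bar g(\val{\chi^u}_w)>L\delta$. So the $\Lu$-value of $\chi$ is represented by a positive number, and $\chi$ is refuted.

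Conversely, take $u$ constant in a component, and lift a refuting $\Lu$-valuation along $\bar g\colon[u,1]\to[0,r]$. Now $\delta=0$, so $u\le\val{\chi^u}_w<e'$ and $M\to m=1$. The three strict literals are true at $w$, and hence $q$-hold there for large $q$.

\emph{The product case.} Take another variable $c$. The test requires $c>\chi^u$ at $w$. Throughout $N_n(w)$ it requires \eqref{link}, the constancy of $u$, and
\begin{gather*}
c\sim c,\qquad\cb\bot\sqcup((c\sim\Box c)\sqcap(c\sim\Diamond c)),\qquad c>u,\qquad c\to u\le u,\\
(\alpha^u\le u)\sqcup((\alpha^u\wedge c)\sim c)\quad\text{for each subformula $\alpha$ of $\chi$.}
\end{gather*}

Suppose that it holds. Then $c$ stays in one component $(e,e')$ on $N_n(w)$. Since $u\ll c$, either $u<e$, or $u=e$ and $g(e)=\infty$. On $N_n(w)$ all the $\alpha^u$ take values in $D=\{u\}\cup(e,1]$. Define a monotone map $h\colon D\to[0,1]$ by $h(u)=0$ and $h(x)=\exp(-\bar g(x))$ for $x>e$.

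This map sends each step in the computation of $\chi^u$ to the corresponding step over $\Pd$. If an argument equals $u$, use $(u*x)\vee u=u$, and $x\to u=u$ for $x>e$. For arguments above $e$, use \eqref{gbar} and continuity. A product of such arguments cannot equal $e$, since then $g(e)<\infty$ and $e\notin D$. If an infimum of such arguments equals $e$, then $e=u$ and $g(e)=\infty$, so their images have infimum $0$. Thus the valuation $p\mapsto h(p\vee u)$ gives $\chi$ the value $h(\val{\chi^u}_w)$ at $w$. This is less than $1$, because $\val{\chi^u}_w<e'$.

Conversely, take a $\Pd$-component $(e,e')$, set $u=e$, and lift a refuting $\Pd$-valuation along $h$. Then $\val{\chi^u}_w<e'$. Choose a constant $c$ strictly between these two numbers. The non-strict literals needed to verify the test have right side $e$. For the strict ones, the relevant implications have value $e$, $c$ or $c\to\val{\chi^u}_w$. So the test $q$-holds for large $q<1$.
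\end{proof}

\section{Modal frame definability}\label{main}

We can now state the main result.

\begin{Thm}\label{class}
Let $\A$ and $\B$ be standard algebras, and suppose that $\A$ has finitely many components. Then:
\begin{enumerate}
\item $\Df_1(\A)\subseteq\Df_1(\B)$ iff $s(\A)\le s(\B)$ and $t(\A)\le t(\B)$.
\item $\Df(\A)\subseteq\Df(\B)$ iff $s(\A)\le s(\B)$ and $t(\A)\le\max\{t(\B),1\}$.
\item $\Df_1(\two)\subseteq\Df_1(\B)$, and $\Df(\two)=\Df(\Lu)$.
\end{enumerate}
\end{Thm}

Together with the table in \S\ref{pre}, this gives:

\begin{Cor}
As $\A$ ranges over the finite sums of $\Lu,\Go,\Pd$, there are exactly eight collections $\Df_1(\A)$ and exactly seven collections $\Df(\A)$. The latter are ordered as in \eqref{diagram}.
\end{Cor}

\subsection{Inequalities between the invariants imply inclusions}\label{inc}

Assume $s(\A)\le s(\B)$, and let $\varphi$ be a formula. We look for formulas that $\B$-define the class which $\varphi$ $\A$-defines.

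If $\A$ has no final component, then $s(\A)=t(\A)+1$. The formula $\varphi$ is $\A$-refutable at $w$ iff some colouring satisfies $\Low_\A(\varphi)$ and makes $\kappa_\varphi$ false at $w$. This property is $\B$-testable by Lemmas~\ref{code} and~\ref{exact}, so the Test Lemma supplies a single formula.

Otherwise $\A=\Ca\oplus\Ta$ with $\Ta\in\{\Lu,\Pd\}$. If $\Ca$ is trivial, then $\Low_\Ca(\varphi)$ just says that all the colours are true on $N_n(w)$. If not, then $s(\A)=t(\Ca)+1$ and the same two lemmas apply. In both cases $\Low_\Ca(\varphi)$ is $\B$-testable. If $t(\A)\le t(\B)$, so is $\Rf_\Ta(\varphi^+)$, by Lemma~\ref{final}. The Splitting Lemma and the Test Lemma again supply a single formula. This proves sufficiency in (1).

For (2), only the case $\Ta=\Lu$, $\B=\Go$ remains. Rounding all variables down to multiples of $1/m$ changes the $\Lu$-value of a formula of length $L$ by at most $L/m$. Hence $\Rf_\Lu(\varphi^+)$ is the union of the properties $\Rf_{\Lu_m}(\varphi^+)$, where $\Lu_m$ is the subalgebra $\{0,1/m,\dots,1\}$. The translation of~\cite[\S3]{BCN} introduces a new colour for each variable and each element of $\Lu_m$. It yields a classical formula $\eta_m$ which holds at $w$ for some choice of the new colours iff $\varphi^+$ is $\Lu_m$-refutable at $w$. Intersect $\Low_\Ca(\varphi)$ with the property expressed by $\eta_m$ and apply the Test Lemma. The resulting formulas, for $m\ge1$, together define the required class.

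The same rounding, applied to $\varphi$ itself, shows that $\Df(\Lu)\subseteq\Df(\two)$. Finally, the negation of a classical formula is a test without literals, so $\Df_1(\two)\subseteq\Df_1(\B)$ for every $\B$. This proves (3).

\subsection{Why are there no other inclusions?}\label{sep}

Let $E$ be a non-empty set of non-empty finite words over an alphabet $X$. The worlds of the \emph{word frame} $\F_E$ are a root $w_0$, the letters in $X$, and the pairs $(\omega,i)$ with $\omega\in E$ and $1\le i\le|\omega|$. The root sees all the \emph{heads} $(\omega,1)$. The world $(\omega,i)$ sees the $i$th letter of $\omega$, and also $(\omega,i+1)$ if $i<|\omega|$. Letters have no successors.

At the head of $\omega$, the formula $p^{(i)}=\Diamond^i(p\wedge\Box0)$ has the value that $p$ has at the $i$th letter. Given tests $\theta_\ell$ for finitely many $\ell\ge1$, their \emph{word test} is
\[
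\cd\top\sqcap\cb\bigsqcup_\ell\bigl(\cd^\ell\top\sqcap\cb^{\ell+1}\bot\sqcap\theta_\ell\bigr).
\]
In a word frame it can hold only at the root. There it says that each word has one of the listed lengths $\ell$ and satisfies $\theta_\ell$ at its head.

We encode a relation $P\subseteq X^3$ by
\[
E(P)=\{aa\mid a\in X\}\cup\{abc\mid(a,b,c)\in P\}\cup\{abcc\mid(a,b,c)\notin P\}.
\]
A word frame is \emph{contradictory} if it has words $abcc$ and $\tilde a\tilde b\tilde c$ such that $a,b,c$ are linked to $\tilde a,\tilde b,\tilde c$, respectively, by chains of two-letter words. It is \emph{directly contradictory} if it has words $abcc$ and $abc$, which is the case of empty chains. We shall show that a logic too weak to capture $P$ cannot separate $\F_{E(P)}$ from the contradictory frames.

\begin{Def}
A relation $P\subseteq X^3$ \emph{has level} $k$ if membership of $(a,b,c)$ in $P$ is determined by:
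\begin{itemize}
\item for $k=0$, the blocks of $a,b,c$ in some finite partition of $X$;
\item for $k=1$, the order pattern of the numbers $f_i(a),f_i(b),f_i(c)$, for finitely many functions $f_i\colon X\to[0,1]$ taken together;
\item for $k=2$, the signs of finitely many sums $f_i(a)+f_i'(b)+f_i''(c)$, where $f_i,f'_i,f''_i\colon X\to\mathbb R$ are \emph{bounded}.
\end{itemize}
\end{Def}

Each level is closed under Boolean operations and contains the preceding ones. Let $P_0$ and $P_1$ be the ternary relations on $\mathbb Q\cap[0,1]$ given by $a\le b$ and by $a+b\le c$, respectively. Let $P_2$ be the relation $a+b\le c$ on $\mathbb N$, and let $P_2^N$ be its restriction to $\{0,\dots,N\}$.

\begin{Lem}\label{level}
For $k=0,1,2$, the relation $P_k$ does not have level $k$. Moreover, for every $d$ there is $N\ge1$ such that $d$ functions do not suffice to witness that $P_2^N$ has level $1$.
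\end{Lem}

\begin{proof}
For $P_0$, take two different elements of one block.

Suppose that $P_2$ has level $2$. Choose $b_0<b_1<\cdots$ so that each sequence $(f'_i(b_n))_n$ is constant or strictly monotone. These sequences are bounded. After moving constants from $f'_i$ to $f_i$, we may assume that they all converge to $0$. Let $I$ be the set of indices of the strictly monotone ones. For $i\in I$ and $b_n\le m<b_{n+1}$, let $J_i(m)$ be the closed interval with endpoints $-f'_i(b_n)$ and $-f'_i(b_{n+1})$. Then $0\notin J_i(m)$, but both endpoints tend to $0$ as $m\to\infty$.

For such $m$ and every $a$, the relation $P_2$ contains $(a,b_n,a+m)$ and does not contain $(a,b_{n+1},a+m)$. Some sign differs between these triples, so
\begin{equation}\label{cross}
f_i(a)+f''_i(a+m)\in J_i(m)\quad\text{for some }i\in I.
\end{equation}
There is a non-principal ultrafilter $\mathcal U$ on $\mathbb N$ which is \emph{idempotent}, meaning that $S\in\mathcal U$ implies $\{m\mid\{l\mid m+l\in S\}\in\mathcal U\}\in\mathcal U$ (see~\cite{HS}). Put
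\[
L_i(m)=\lim_{a\to\mathcal U}\bigl(f_i(a)+f''_i(a+m)\bigr).
\]
Idempotence, applied to the second summand, gives $\lim_{l\to\mathcal U}L_i(m+l)=L_i(m)$.

By \eqref{cross}, for each $m\ge b_0$ there is $i\in I$ with $L_i(m)\in J_i(m)$. Fix $i$ such that $S=\{m\ge b_0\mid L_i(m)\in J_i(m)\}$ belongs to $\mathcal U$. Choose $m\in S$ such that $m+l\in S$ for $\mathcal U$-almost all $l$. For these $l$ we have $L_i(m+l)\in J_i(m+l)$, and therefore $L_i(m)=\lim_{l\to\mathcal U}L_i(m+l)=0$. This contradicts $m\in S$.

Now suppose that functions $f^N_1,\dots,f^N_d$ witness level $1$ for $P_2^N$, for every $N\ge1$. The set of order patterns accepted is the same for $\mathcal U$-almost all $N$. Put $(i,a)\preceq(j,b)$ if $f^N_i(a)\le f^N_j(b)$ for almost all $N$. This is a countable linear preorder, so it is induced by a map into $[0,1]$. That map witnesses level $1$ for $P_2$, which we have just excluded. Finally, witnesses for $P_1$, restricted to the multiples of $1/N$, would be witnesses for every $P_2^N$.
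\end{proof}

\begin{Lem}\label{ex}
Let $\Ca$ be trivial, or $\Go$, or any standard algebra without $\Pd$-components, and let $k=0,1,2$, respectively. Let $U\colon X\to\Ca^m$ be any map, and let $Z\subseteq\Ca^{3m}$ be existentially definable in $\Ca$ with parameters. Then $\{(a,b,c)\mid(U(a),U(b),U(c))\in Z\}$ has level $k$. For $\Go$, it suffices to use the coordinates of $U$, the parameters, $0$ and $1$ as witnessing functions.
\end{Lem}

\begin{proof}
The trivial case is clear, and the case of $\Go$ is quantifier elimination for dense linear orders with endpoints.

In the third case, let $I$ be the set of idempotents, and let $I_0$ be the set of lower ends of components. Let $\lambda(x)$ be the greatest idempotent not exceeding $x$. Put $\mu(x)=0$ if $x\in I$, and $\mu(x)=1-g(x)$ otherwise. Then $x\mapsto(\lambda(x),\mu(x))$ identifies $\Ca$ with the lexicographically ordered set of pairs $(\lambda,\mu)\in I\times[0,1)$ such that $\mu=0$ or $\lambda\in I_0$. By \eqref{gen}, the operations are quantifier-free definable in the two unrelated sorts $\langle I,<,I_0,0,1\rangle$ and $\langle\mathbb R,+,<,0,1\rangle$. Passing to disjunctive normal form, we see that $Z$ is defined by a Boolean combination of existential formulas, each involving just one sort.

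An existential formula of the real sort is equivalent to a Boolean combination of linear inequalities. Since $\mu$ is bounded, it gives a relation of level $2$.

An existential formula of the first sort is equivalent to a Boolean combination of statements of three forms: $\xi\in I_0$; $\xi<\eta$; and ``strictly between $\xi$ and $\eta$ there is an increasing sequence with a prescribed finite pattern of membership in $I_0$''. Here $\xi,\eta$ range over the free variables, the parameters, $0$ and $1$. For fixed $\xi$, a statement of the third form defines an upward closed set of elements $\eta$. Let $f(\xi)$ be its infimum, with $f(\xi)=1$ if it is empty. The statement holds iff either $\eta>f(\xi)$, or $\eta=f(\xi)$ and the infimum is attained. Attainment depends only on $\xi$. So all three forms give relations of level $1$.
\end{proof}

\begin{Lem}[Extension Lemma]\label{ext}
Let $\psi$ be $\B$-refutable in $\F_{E(P)}$.
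\begin{enumerate}
\item If $t(\B)\le1$ and $P$ does not have level $2$, then $\psi$ is $\B$-refutable in a directly contradictory frame.
\item The same conclusion holds if $\B=\Go$ and level $1$ cannot be witnessed for $P$ by $d$ functions, where $d$ depends only on $\psi$.
\item If $\B=\Ca\oplus\Pd$, with $\Ca$ and $k$ as in Lemma~\ref{ex}, and $P$ does not have level $k$, then $\psi$ is $\B$-refutable in a contradictory frame.
\end{enumerate}
\end{Lem}

\begin{proof}
In each case $P\ne X^3$, so $\F_{E(P)}$ has a directly contradictory extension. Adding words does not affect the subframes generated by old worlds other than the root. We may therefore assume that a valuation $V$ refutes $\psi$ at $w_0$.

Let $\Pat_\ell$ be the finite frame generated by the head of a word with $\ell$ distinct letters. Every word of length $\ell$ carries a valuation on $\Pat_\ell$, obtained by duplicating repeated letters, and this valuation gives the same values at the head. Call a valuation on $\Pat_\ell$ \emph{admissible} for $V$ if each subformula $\alpha$ of $\psi$ takes at the head a value in
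\[
\bigl[\,\val{\Box\alpha}^V_{w_0},\ \val{\Diamond\alpha}^V_{w_0}\,\bigr].
\]
All the old words carry admissible valuations. Adding words that carry admissible valuations leaves the values of the subformulas at $w_0$ unchanged.

For (1) and (2), let $Q$ consist of the triples $(a,b,c)$ whose $V$-values, placed on the letters of $\Pat_3$, extend to an admissible valuation. Then $P\subseteq Q$. By Lemma~\ref{ex}, $Q$ has level $2$. If $\B=\Go$, it has level $1$, with a number $d$ of witnesses that depends only on $\psi$. So there is a triple $(a,b,c)\in Q\setminus P$. We add the word $abc$ with an admissible valuation.

For (3), split $V$ into $U$ and $U'$ as in Lemma~\ref{split}. Admissibility of $\Ca$-valuations will refer to $U$. Given a colouring $\gamma$ of $\Pat_\ell$, define \emph{$\gamma$-admissible} $\Pd$-valuations in the same way, using the subformulas of $\psi^+$ and the intervals computed from $U'$ and $\gamma_U$.

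Fix $\gamma$ and the set of coordinates at which a $\Pd$-valuation on $\Pat_\ell$ vanishes. This determines which formulas have value $0$ at which worlds. In the logarithms of the other coordinates, $\gamma$-admissibility is then a Boolean combination of linear inequalities. So it defines a finite union of convex sets, which we call \emph{cells}. Assign to each old word a \emph{kind}, consisting of its colouring under $\gamma_U$ and a cell that contains its $\Pd$-valuation. There are finitely many kinds. The kind of a letter $a$ is that of the word $aa$.

Let $Q$ consist of the triples $(a,b,c)$ for which there is $(a',b',c')\in P$ such that:
\begin{itemize}
\item $a',b',c'$ have the same kinds as $a,b,c$, respectively;
\item the $U$-values of $a,b,c$ extend to an admissible $\Ca$-valuation on $\Pat_3$ that induces the colouring of the word $a'b'c'$.
\end{itemize}
Clearly $P\subseteq Q$. The triple $(a',b',c')$ enters only through three kinds and a colouring, for which there are finitely many possibilities. Hence $Q$ has level $k$ by Lemma~\ref{ex}. Choose $(a,b,c)\in Q\setminus P$, together with a witness $(a',b',c')$.

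The $\Pd$-valuations of $aa$ and $a'a'$ lie in one cell. Let $Y_0,\dots,Y_N$ be equally spaced points, in logarithmic coordinates, on the segment from the first to the second. Each $Y_j$ lies in that cell and gives the two letters of $\Pat_2$ the same values. Put $a_0=a$, and add new letters $a_1,\dots,a_N$ and the words $a_ja_{j+1}$ for $j<N$. Every one of these words receives the $\Ca$-valuation of $aa$. The letter $a_j$ receives its $\Pd$-values from $Y_j$, and so do the two non-letter worlds of $a_ja_{j+1}$. Thus $a_N$ has the $\Ca$-values of $a$ and the $\Pd$-values of $a'$.

Do the same for $b$ and $c$, with disjoint new letters. Then add the word $a_Nb_Nc_N$, with the $\Ca$-valuation provided by the definition of $Q$ and the $\Pd$-valuation of $a'b'c'$. The resulting frame is contradictory. All the new $\Ca$-valuations are admissible, so the induced colours at $w_0$ are unchanged.

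Measure distances in $\Pd$ by $\rho(x,y)=|\log x-\log y|$, where $\rho(0,0)=0$ and $0$ is infinitely far from all other points. Each binary operation $\circ$ of $\Pd$ satisfies
\[
\rho(x\circ y,\,x'\circ y')\le\rho(x,x')+\rho(y,y').
\]
Each new word, with its induced colouring $\gamma$, carries a $\Pd$-valuation within distance $O(1/N)$ of a $\gamma$-admissible one. Hence, for each subformula of $\psi^+$, the infimum and supremum of its values over all heads move by $O(1/N)$. So does the value of $\psi^+$ at $w_0$, which therefore remains below $1$ for large $N$. By the Splitting Lemma, $\psi$ is $\B$-refutable in the new frame.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{class}]
Suppose first that $s(\A)>s(\B)=k$. Consider the word test $\theta$ in which
\[
\theta_2=(p^{(1)}=p^{(2)})\sqcap(r^{(1)}=r^{(2)}),\qquad
\theta_3=\begin{cases}p^{(1)}\le p^{(2)}&\text{if }k=0,\\ r^{(3)}\le p^{(1)}*p^{(2)}&\text{if }k=1,2,\end{cases}
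\]
and $\theta_4$ is the literal opposite to $\theta_3$. Let $\mathbb F$ be the class $\A$-defined by $\theta^\sharp$. The test cannot hold in a contradictory frame, so all such frames belong to $\mathbb F$.

On the other hand, $\F_{E(P_k)}\notin\mathbb F$. If $k=0$, take an idempotent $q\in(0,1)$ of $\A$ and give $p$ the value $qa/2$ at the letter $a$. If $k\ge1$, take a non-final component $(e,e')$ of $\A$, which we choose to be a $\Pd$-component if $k=2$. Put $q=e'$, and at the letter $a$ let
\[
g(p)=(a+1)/5,\qquad g(r)=(a+2)/5.
\]
In each case $\theta$ holds at the root, and it $q$-holds by \eqref{idem}.

We claim that $\mathbb F\notin\Df(\B)$. If $k\le1$, then $\B$ has at most one component, and by \S\ref{inc} we may replace it by $\Pd$ (for $k=0$) or $\Go\oplus\Pd$ (for $k=1$). If $k=2$, then either $t(\B)=1$, or $\B=\Ca\oplus\Pd$ where $\Ca$ has no $\Pd$-components. A set that $\B$-defined $\mathbb F$ would contain a formula refutable in $\F_{E(P_k)}$. By Lemma~\ref{level} and part (1) or (3) of the Extension Lemma, that formula would also be refutable in a contradictory frame. This is impossible, since such a frame belongs to $\mathbb F$.

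Suppose next that $t(\A)>t(\B)$. Now let $\theta$ be the word test with
\[
\theta_2=\top,\qquad\theta_3=\bigl(p^{(1)}*p^{(2)}>r^{(3)}\bigr),\qquad\theta_4=\bigl(r^{(3)}>p^{(1)}*p^{(2)}\bigr).
\]
The class $\mathbb F$ that $\theta^\sharp$ $\A$-defines contains all directly contradictory frames. Take a component of $\A$, and at the letter $a$ let $g(p)=\varepsilon a$ and $g(r)=\varepsilon(a+\frac12)$. Put $q=g^{-1}(\varepsilon/2)$. With $\varepsilon=1/(2N+1)$, the test $q$-holds at the root of $\F_{E(P_2^N)}$. If the component is a $\Pd$-component, then with $\varepsilon=1$ it $q$-holds at the root of $\F_{E(P_2)}$.

If $t(\A)=2$, it follows that $\F_{E(P_2)}\notin\mathbb F$, and part (1) of the Extension Lemma gives $\mathbb F\notin\Df(\B)$. If $t(\A)=1$, then $\B=\Go$. A single formula that $\Go$-defined $\mathbb F$ would be refutable in every $\F_{E(P_2^N)}$. This is excluded by Lemma~\ref{level} and part (2) of the Extension Lemma, so $\mathbb F\notin\Df_1(\Go)$.
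\end{proof}

\subsection{The Goldblatt--Thomason theorem and other consequences}

The theorem shows exactly how far the reduction to two values in~\cite{Tho,BCN} extends to continuous t-norms.

\begin{Cor}
For every standard algebra $\B$ we have $\Df_1(\two)\subsetneq\Df_1(\B)$ and $\Df(\two)\subseteq\Df(\B)$. Equality holds in the second inclusion iff $\B\cong\Lu$. The collections $\Df(\Go)$ and $\Df(\Pd)$ are incomparable.
\end{Cor}

\begin{proof}
The collections $\Df_1(\Lu)$ and $\Df_1(\Go)$ are incomparable, so both contain $\Df_1(\two)$ properly. Every $\Df_1(\B)$ contains one of them. Likewise, $\Df(\Go)$ and $\Df(\Pd)$ are incomparable, and $\Df(\B)$ contains one of them unless $\B\cong\Lu$.
\end{proof}

In particular, the classical theorem of~\cite{GT} applies unchanged to $\Lu$. An elementary class is $\Lu$-definable iff it reflects ultrafilter extensions and is closed under generated subframes, disjoint unions and bounded morphic images.

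We also obtain two-valued descriptions of three of the other collections. Let $\A_\Delta$ be the expansion of $\A$ by the operation with $\Delta1=1$ and $\Delta x=0$ for $x<1$.

\begin{Cor}
Let $\A$ have finitely many components, and put $k=t(\A)+1$. The following are equivalent for a class $\mathbb F$ of frames:
\begin{enumerate}
\item $\mathbb F\in\Df_1(\A_\Delta)$;
\item $\mathbb F\in\Df_1(\A\oplus\Go)$;
\item for some $S_k$-condition, $\mathbb F$ consists of the frames in which no labels and colours make that condition hold at any world.
\end{enumerate}
Hence $\Go_\Delta$, $\Lu_\Delta$ and $\Pd_\Delta$ define the same classes as $\Go$, $\Lu\oplus\Lu$ and $\Pd\oplus\Pd$, respectively.
\end{Cor}

\begin{proof}
The proof of Lemma~\ref{code} also covers $\Delta$, so each of (1) and (2) implies (3). Since $s(\A\oplus\Go)=k$, Lemmas~\ref{exact} and~\ref{test} show that (3) implies (2).

Over $\A_\Delta$, the literals are expressed exactly by the two-valued formulas $\Delta(\alpha\to\beta)$ and $\neg\Delta(\alpha\to\beta)$, and a colour can be represented by $\Delta x_\kappa$. Thus the negation of any test is expressed by a formula, and no $q$ is needed. The proof of Lemma~\ref{exact} then works with any $d<c$ if $k=1$, with any component if $k=2$, and with any $\Pd$-component if $k=3$. So (3) implies (1). The last assertion follows from Theorem~\ref{class}.
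\end{proof}

\section{An application to t-norms with infinitely many components}\label{many}

The Test Lemma also shows that the hypothesis on $\A$ in Theorem~\ref{class} cannot be dropped.

\begin{Thm}
As $\A$ ranges over all standard algebras, there are $2^{\aleph_0}$ collections $\Df(\A)$, and none of them contains all the others. The same holds for $\Df_1(\A)$.
\end{Thm}

\begin{proof}
For $\sigma\in\{\Lu,\Pd\}^{\mathbb N}$, let $\Ca_\sigma$ be a standard algebra whose components are the intervals $(1-2^{-n},1-2^{-n-1})$, the $n$th being of type $\sigma(n)$. Put $\A_\sigma=\Ca_\sigma\oplus\Go$.

We now allow the first entry of a word to be a non-empty set of letters, all of which are seen by the head. At the head, $p^{(1)}$ and $\Box(p\vee\Diamond1)$ then give the supremum and the infimum of $p$ over that set. Let $\F_\tau$ be the word frame over the alphabet $[0,1]$ with the words listed below, and let $\theta$ be the word test given by the last column.
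\[
\begin{array}{c|l|l}
\ell&\text{words}&\theta_\ell\\\hline
1&0&p^{(1)}\le0\\
2&ab,\text{ for }a>b&p^{(1)}>p^{(2)}\\
3&abc,\text{ for }a*b=c\text{ in }\Ca_\tau&p^{(1)}*p^{(2)}=p^{(3)}\\
4&[0,a)\,aaa,\text{ for }a>0&p^{(1)}=p^{(2)}\\
5&(a,1]\,aaaa,\text{ for }a<1&\Box(p\vee\Diamond1)=p^{(2)}
\end{array}
\]

Suppose that $\theta$ holds in $\F_\tau$ under an $\A_\sigma$-valuation. On the letters, $p$ is then a continuous, strictly increasing map $\Ca_\tau\to\A_\sigma$ that preserves $0$ and $*$. Its image is an initial interval. So it maps the $n$th component isomorphically onto the $n$th component, and $\tau=\sigma$. Conversely, if $\tau=\sigma$, let $p$ be the inclusion of the first summand, and choose $q<1$ above its top. By \eqref{idem}, $\theta$ $q$-holds at the root.

Thus the class $\mathbb F_\sigma$ that $\theta^\sharp$ $\A_\sigma$-defines contains $\F_\tau$ iff $\tau\ne\sigma$. If $\mathbb F_\sigma\in\Df(\B)$, then some formula is $\B$-refutable in $\F_\sigma$ and in no other $\F_\tau$. There are only countably many formulas, so each $\Df(\B)$ contains only countably many of the $2^{\aleph_0}$ classes $\mathbb F_\sigma$. Since $\mathbb F_\sigma\in\Df_1(\A_\sigma)$ and there are $2^{\aleph_0}$ continuous t-norms, all the assertions follow.
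\end{proof}

\section{Conclusion}\label{con}

Finitely many truth values define no new classes of frames, but every continuous t-norm other than the \L ukasiewicz one does. For a finite ordinal sum, the gain depends on just two things. One is the arithmetic that can be performed exactly below the final component: none, order, bounded addition or unbounded addition. The other is whether some component provides an unbounded scale.

Three questions remain. First, we have compared arbitrary definable classes, and we have not determined which inclusions in \eqref{diagram} remain proper among elementary classes. Our contradictory frames use chains of unbounded length, so a different argument would be needed. Second, Theorem~\ref{class} determines which finite sums lie below a given continuous t-norm, but not which t-norms with infinitely many components lie below a given finite sum. Third, our translations depend on the ordinal sum decomposition and on crispness, so they leave open the corresponding problems for left-continuous t-norms and for many-valued accessibility relations.

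\end{document}
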